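\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}

\newcommand{\Sn}{\mathcal S}
\newcommand{\Ext}{\mathcal E}
\newcommand{\F}{\mathbb F}
\newcommand{\del}{\operatorname{del}}
\newcommand{\Enc}{\operatorname{Enc}}
\newcommand{\Lift}{\operatorname{Lift}}
\newcommand{\Local}{\mathsf{Local}}

\begin{document}

\title{Systematic Permutation Codes With Gilbert--Varshamov Redundancy for $t$ Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A full-systematic permutation code protects a message of length $n$ by inserting $r$ new symbols, called markers, at a cost of $r\log n+O(1)$ bits. For fixed $t$, Wu, Bui, Niu, Vu, and Wang correct $t$ symbol-invariant deletions (SIDs) with $4t$ markers and $t$ permutation-invariant deletions (PIDs) with $7t-1$ markers. We reduce these numbers to $2t$ and $3t$, which match the leading terms of the Gilbert--Varshamov bounds for permutation codes that need not be systematic. Encoding and decoding are deterministic and take $n^{O(t)}$ time. The code is specified by a random seed of polynomial length. With probability at least $1-2^{-n}$, the seed works for all messages and all deletion patterns at once. Without any randomness, we obtain $3t$ markers for SIDs, in near-linear time, and $6t-1$ markers for PIDs. We also prove that PIDs require at least $2t$ markers, and we extend the seeded codes to multipermutations.
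\end{abstract}

\section{Introduction}

Rank modulation~\cite{jiang} stores data in flash memory as the permutation formed by the charge levels of a group of cells. A failed cell removes an entry from this permutation. Gabrys \emph{et al.}~\cite{gabrys} distinguished two versions of this error. After a symbol-invariant deletion (SID), the remaining entries keep their values. After a permutation-invariant deletion (PID), only their relative order can be read.

Wu \emph{et al.}~\cite{wu} introduced full-systematic codes for both channels. The encoder leaves a message $\mu\in\Sn_n$ in place and chooses only where to insert the markers $n+1,\ldots,n+r$. Each marker costs about $\log n$ bits, so the aim is to make $r$ small. For fixed $t$ and large $n$, their codes have $r=4t$ for $t$ SIDs and $r=7t-1$ for $t$ PIDs. They ask whether the gap to the existential redundancy bounds can be closed.

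\subsection{Related Work and Problem Formulation}

Levenshtein~\cite{lev} constructed perfect codes for one SID, and Gabrys \emph{et al.}~\cite{gabrys} constructed codes for one PID. For general $t$, the best existential bounds known to us are $2t\log n-\log\log n+O_t(1)$ bits for SIDs~\cite{wang} and $3t\log n-\log\log n+O_t(1)$ bits for PIDs~\cite{wu}. They refine the Gilbert--Varshamov (GV) bound and give neither systematic codes nor efficient encoders.

For binary words, explicit codes with leading redundancy $2t\log n$ were found recently~\cite{bui,gsy,xie}. They exploit the encoder's freedom in mapping messages to words, and a systematic counterpart is left open in~\cite{xie}. Over fixed alphabets, En Gad~\cite{engad} proved that codes with leading redundancy $(2t-1)\log n$ exist. His argument discards exceptional words, whereas a full-systematic code must accept every message.

A systematic code is an \emph{independent transversal}: it selects one extension of each message so that no two selected words are confusable. Grishin and Zabokritskiy~\cite{gz} used this view, with Haxell's theorem~\cite{haxell}, to prove the existence of systematic deletion codes over large alphabets. For $t\ge3$, the same argument shows that permutation codes with $2t$ and $3t$ markers exist, but it chooses all $n!$ codewords together. Our problem is to compute any one codeword in polynomial time.

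We use standard tools of local computation: random trials followed by the completion of small components~\cite{beck,beps}, local simulation~\cite{rtvx}, and limited independence~\cite{arvx}. Chang \emph{et al.}~\cite{chang} used such tools to color graphs of degree $\Delta$ with $\Delta+1$ colors. Storing a color in the markers would cost additional markers, because they can be shifted or deleted. We therefore select whole codewords, and we give the full analysis.

\subsection{Main Contributions}

For fixed $t$ and all sufficiently large $n$, we prove the following.

\begin{enumerate}[leftmargin=*,label=\arabic*)]
\item For $t\ge2$, there are full-systematic codes with $2t$ markers for SIDs and $3t$ markers for PIDs, with deterministic encoding and decoding in $n^{O(t)}$ time (Theorem~\ref{thm:main}). They depend on a seed that is drawn once. Almost every seed gives a code with no decoding errors.
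\item There are fully deterministic constructions with $3t$ markers for SIDs and $6t-1$ markers for PIDs (Theorems~\ref{thm:sid} and~\ref{thm:pid}). The SID code runs in near-linear time. For $t=1$, one marker suffices for SIDs and three suffice for PIDs.
\item Every full-systematic code for $t$ PIDs has at least $2t$ markers (Theorem~\ref{thm:lower}). Hence $3t$ is within a factor $3/2$ of the optimum.
\item The counts $2t$ and $3t$ also hold for multipermutations of any composition (Corollary~\ref{cor:multi}), for which~\cite{wu} uses at least $5t$ markers.
\end{enumerate}

We do not determine the optimal number of markers for $t\ge2$, and we do not derandomize the seed in the first result.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes the notation and states the lower bounds. Section~\ref{sec:seeded} proves the main theorem, and Section~\ref{sec:det} gives the deterministic constructions. Section~\ref{sec:multi} treats multipermutations. Section~\ref{sec:compare} compares the parameters, and Section~\ref{sec:end} lists what remains open.

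\section{Notation and Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\ldots,m\}$, and $\Sn_m$ for the permutations of $[m]$ in sequence notation. Logarithms are binary. Throughout, $t$ is fixed and $n$ is sufficiently large in terms of $t$. We use the following Chernoff bound. If $Z$ is a sum of independent random variables with values in $[0,B]$, and $R\ge6\,\mathbb EZ$, then
\begin{equation}\label{eq:chernoff}
\Pr[Z\ge R]\le(\mathrm e\,\mathbb EZ/R)^{R/B}\le2^{-R/B}.
\end{equation}

\subsection{The SID and PID Deletion Models}

For $\pi\in\Sn_m$ and $I\subseteq[m]$, the \emph{descendant} $\del_I(\pi)$ is obtained by removing the entries in the positions $I$. In the PID model, each remaining entry is then replaced by its rank. We call $\pi$ a \emph{parent} of $\del_I(\pi)$. Deletions compose in both models. Thus two permutations with a common descendant after at most $t$ deletions also have one after exactly $t$ deletions.

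To treat both models together, put $a=2$ for SIDs and $a=3$ for PIDs. The next count is as in~\cite{wu}.

\begin{lemma}[Parent Count]\label{lem:parents}
Let $y$ be a descendant of length $m-t$ of a permutation in $\Sn_m$. There are $t!\binom mt^{a-1}$ pairs $(\pi,J)$ with $\pi\in\Sn_m$ and $\del_J(\pi)=y$, and they can be listed in $m^{O(t)}$ time. In particular, a permutation shares such a descendant with at most $t!\binom mt^a\le m^{at}/(t!)^{a-1}$ permutations.
\end{lemma}

\begin{proof}
Choose $J$ and an arrangement of the $t$ missing values. For SIDs, these values are determined by $y$. For PIDs, they form an arbitrary $t$-subset of $[m]$.
\end{proof}

\subsection{Permutation Codes and Systematicity}

\begin{definition}[Full-Systematic Code~\cite{wu}]
Let $N=n+r$. An \emph{extension} of $\mu\in\Sn_n$ is a word of $\Sn_N$ that becomes $\mu$ when the markers $n+1,\ldots,n+r$ are removed. Let $\Ext(\mu)$ be the set of extensions, so that
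\[
M\triangleq|\Ext(\mu)|=N!/n!\ge n^r .
\]
A full-systematic encoder chooses a codeword $\Enc(\mu)\in\Ext(\mu)$ for every $\mu$. It corrects $t$ deletions if no two codewords have a common descendant after at most $t$ deletions. Its redundancy is $\log M=r\log n+O_r(1)$.
\end{definition}

\subsection{Bounds and Benchmarks}

The SID part of the next theorem is the Singleton bound. For PIDs, the bound in~\cite{wu} gives only $r\ge t$. The proof is in the Appendix.

\begin{theorem}[Lower Bounds]\label{thm:lower}
A full-systematic code has $r\ge t$ if it corrects $t$ SIDs, and $r\ge2t$ if it corrects $t$ PIDs.
\end{theorem}

\section{Systematic Codes With $2t$ and $3t$ Markers}\label{sec:seeded}

In this section, $t\ge2$ and $r=at$. Each message proposes random extensions for $O_t(\log n)$ rounds. The messages that remain without a codeword form small components, which we complete greedily. The encoder simulates only the part of this process that affects its input.

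\subsection{Conflicts Between Extensions}

Two words $c,c'\in\Sn_N$ \emph{conflict} if they extend different messages and $\del_I(c)=\del_J(c')$ for some $t$-sets $I$ and $J$. We call $(I,J)$ a \emph{witness}. Two messages are \emph{neighbors} if they have conflicting extensions.

We must bound how many extensions of one message the codewords of the other messages can exclude. Deletions next to a marker need separate treatment. For example, if $*$ is a marker, then $(1,*,3)$ descends from both $(1,2,*,3)$ and $(1,*,2,3)$.

\begin{definition}[Regular Blocking]
Let $c$ and $c'$ conflict. We say that $c'$ blocks $c$ \emph{regularly} if there is a witness $(I,J)$ such that
\begin{enumerate}[label=(\roman*)]
\item no position in $I$ holds a marker of $c$ or is adjacent to one, and
\item no position in $J$ holds a marker of $c'$.
\end{enumerate}
Otherwise, $c'$ blocks $c$ \emph{irregularly}.
\end{definition}

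\begin{lemma}[Conflict Counts]\label{lem:conflicts}
There is a constant $K=K(t)$ such that the following hold for every message $\mu$.
\begin{enumerate}[label=(\alph*)]
\item Every word conflicts with at most $M$ words. Hence $\mu$ has at most $M^2$ neighbors.
\item Every word conflicts with at most $Kn^t$ words of $\Ext(\mu)$.
\item Every word is blocked irregularly by at most $KM/n$ words.
\item A family that contains at most one extension of each message regularly blocks at most $M/2$ words of $\Ext(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:parents}, the count is at most $N^r/t!\le N^r/2\le M$.

(b) Fix $c'$, and let $c\in\Ext(\mu)$ conflict with it. The $r-t$ largest entries of their common descendant come from markers in both words. Deletions move an entry to the left by at most $t$ positions. Hence $r-t$ markers of $c$ lie within distance $t$ of marker positions of $c'$. The word $c$ is determined by the positions of its markers, so there are at most $\binom rt(r(2t+1))^{r-t}N^t$ choices for it.

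(c) Fix $c$. At most $3rN^{t-1}$ sets $I$ violate (i), and each resulting descendant has at most $N^{(a-1)t}$ parents. This accounts for $O_t(n^{r-1})$ words $c'$. Now suppose that a witness satisfies (i) but not (ii). This is impossible for SIDs, since $c$ and $c'$ lose the same symbols. For PIDs, one of the $t$ values removed from $c'$ is among the $r$ largest. There are at most $N^t$ choices for $I$, at most $rN^{t-1}$ for the set of removed values, and at most $N^t$ for their positions. This again gives $O_t(n^{r-1})$ words.

(d) Suppose that $c'\in\Ext(\nu)$ blocks $c\in\Ext(\mu)$ regularly, with witness $(I,J)$. Both sets remove only message symbols. They correspond to $t$-sets $I_0,J_0\subseteq[n]$ of message positions with $\del_{I_0}(\mu)=\del_{J_0}(\nu)$.

We claim that $\mu$, $c'$, $I_0$, and $J_0$ determine $c$. The pair $(c',J_0)$ gives the common descendant, which shows how the markers of $c$ are interleaved with its surviving message symbols. Consider the segment of $c$ between two consecutive surviving message symbols, or before the first, or after the last. It consists of markers and deleted symbols. By (i), it does not contain both kinds. So there is only one way to restore the deleted symbols of $\mu$, which proves the claim.

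The family has at most one word $c'$ for each $\nu$. The number of regularly blocked words is therefore at most the number of triples $(I_0,\nu,J_0)$ with $\del_{I_0}(\mu)=\del_{J_0}(\nu)$. By Lemma~\ref{lem:parents}, this number is $t!\binom nt^a\le n^r/2\le M/2$.
\end{proof}

\subsection{Random Proposals and Their Local Simulation}

Let $L$ be the power of two with $100M\le L<200M$. Let $T$ be the least integer with
\begin{equation}\label{eq:T}
(1-1/700)^T\le M^{-2}n^{-3},
\end{equation}
so that $T=O(t\log n)$. For each message $\mu$ and round $\ell\in[T]$, the \emph{proposal} $P(\mu,\ell)$ equals each word of $\Ext(\mu)$ with probability $1/L$, and is empty otherwise. An empty proposal conflicts with nothing. In this subsection, all proposals are independent.

The rounds are processed in increasing order. A word $c\in\Ext(\mu)$ is \emph{admissible in round $\ell$} if it conflicts with
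\begin{itemize}
\item no word accepted in an earlier round, and
\item no proposal $P(\nu,\ell)$ with $\nu$ lexicographically before $\mu$, whether or not that proposal is accepted.
\end{itemize}
Each message \emph{accepts} its first admissible proposal. A message that has accepted nothing after $T$ rounds is \emph{unresolved}. By these rules, no two accepted words conflict.

Define
\begin{align*}
X_{\mu,\ell}&=\sum_{\nu}\bigl|\{c\in\Ext(\mu):c\text{ conflicts with }P(\nu,\ell)\}\bigr|,\\
Y_\mu&=\sum_{\nu,\ell}\bigl|\{c\in\Ext(\mu):P(\nu,\ell)\text{ blocks }c\text{ irregularly}\}\bigr|.
\end{align*}
Call $\mu$ \emph{crowded} if one of these $T+1$ quantities is at least $M/10$.

\begin{lemma}[Crowding]\label{lem:crowd}
A given message is crowded with probability $2^{-\Omega_t(n^2)}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:conflicts}(a) and (c),
\[
\mathbb EX_{\mu,\ell}\le \frac{M^2}L\le \frac M{100},\qquad
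\mathbb EY_\mu\le \frac{TKM^2}{nL}\le \frac M{100}.
\]
In each sum the terms are independent, and they are at most $Kn^t$ by Lemma~\ref{lem:conflicts}(b). Since $r-t\ge2$, we have $M/(10Kn^t)\ge n^2/(10K)$. Now apply~\eqref{eq:chernoff} to each of the $T+1$ sums.
\end{proof}

\begin{lemma}[Unresolved Sets]\label{lem:unresolved}
For every set $U$ of messages, the probability that all its members are unresolved and none is crowded is at most $(M^{-2}n^{-3})^{|U|}$.
\end{lemma}

\begin{proof}
Expose the proposals round by round, in lexicographic order within each round. Just before $P(\mu,\ell)$ is exposed, the admissible words of $\Ext(\mu)$ are already determined.

Suppose that the exposed parts of $X_{\mu,\ell}$ and $Y_\mu$ are both below $M/10$. The words accepted in earlier rounds block at most $M/2$ extensions of $\mu$ regularly, by Lemma~\ref{lem:conflicts}(d), and fewer than $M/10$ irregularly. The earlier proposals of round $\ell$ exclude fewer than $M/10$ more. So at least $0.3M$ extensions are admissible, and $P(\mu,\ell)$ is one of them with conditional probability at least $0.3M/L>1/700$.

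Let $F_{\mu,\ell}$ be the event that both exposed parts are below $M/10$ and $P(\mu,\ell)$ is not an admissible word. Given all earlier proposals, it has probability at most $1-1/700$. The event in the lemma implies $F_{\mu,\ell}$ for all $T|U|$ pairs with $\mu\in U$. The bound follows from~\eqref{eq:T}.
\end{proof}

We next compute the outcome for a single message $\mu_0$. The procedure $\Local(\mu_0)$ starts with $A_{T+1}=\{\mu_0\}$ and $W_{T+1}=\varnothing$. For $\ell=T,\ldots,1$, it forms
\begin{align*}
A_\ell&=A_{\ell+1}\cup\{\nu:P(\nu,\ell)\text{ conflicts with a word of }W_{\ell+1}\},\\
W_\ell&=W_{\ell+1}\cup\{P(\nu,\ell):\nu\in A_\ell,\ P(\nu,\ell)\text{ is nonempty}\}.
\end{align*}
It aborts if $s_\ell\triangleq|A_\ell|+|W_\ell|$ ever exceeds $4^T(n^2+1)$. Otherwise, for $\ell=1,\ldots,T$, it decides which messages of $A_\ell$ accept in round $\ell$.

\begin{lemma}[Local Simulation]\label{lem:local}
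The procedure $\Local(\mu_0)$ reads $n^{O(t)}$ proposals and runs in $n^{O(t)}$ time. Unless it aborts, it finds the word accepted by $\mu_0$ or determines that $\mu_0$ is unresolved. It aborts with probability at most $T2^{-n^2}$.
\end{lemma}

\begin{proof}
The words that conflict with a given word can be listed by Lemma~\ref{lem:parents}, and $4^T=n^{O(t)}$. This gives the complexity bounds.

Suppose that round $j$ has been decided on $A_j$ for all $j<\ell$, and let $\mu\in A_\ell$. Since $A_\ell\subseteq A_j$, we know whether $\mu$ has already accepted a word. If $P(\mu,\ell)$ is nonempty, it lies in $W_\ell\subseteq W_{j+1}$. So every proposal $P(\nu,j)$ that conflicts with it has $\nu\in A_j$, and we know whether that proposal was accepted. Conflicts within round $\ell$ are checked by reading the relevant proposals. This decides round $\ell$ on $A_\ell$. Since $\mu_0$ lies in every $A_\ell$, its outcome is found.

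Finally, condition on the proposals of the rounds after $\ell$, which determine $A_{\ell+1}$ and $W_{\ell+1}$. The number of messages added to form $A_\ell$ is a sum of independent indicators, with mean at most $|W_{\ell+1}|M/L\le s_{\ell+1}/100$. By~\eqref{eq:chernoff}, it is less than $s_{\ell+1}+n^2$ except with probability $2^{-n^2}$. In that case,
\[
s_\ell\le2|A_\ell|+|W_{\ell+1}|\le4s_{\ell+1}+2n^2,
\]
and hence $s_\ell+n^2\le4(s_{\ell+1}+n^2)$. If this holds for every $\ell$, the procedure does not abort.
\end{proof}

\subsection{The Full-Systematic Construction}

We now generate all proposals from a short seed. Running $\Local$ on $n$ messages, and testing whether each is crowded, reads at most $k=n^{O(t)}$ proposals. Choose $m=O_t(n\log n)$ such that $2^m\ge L$ and the pairs $(\mu,\ell)$ can be written as distinct $m$-bit strings. Identify these strings with elements of $\F_{2^m}$, a field that can be constructed deterministically in polynomial time~\cite{shoup}.

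The \emph{seed} is a uniformly random polynomial $f$ over $\F_{2^m}$ of degree less than $k$. Read the first $\log L$ bits of $f(\mu,\ell)$ as an integer $i\ge0$. If $i<M$, let $P(\mu,\ell)$ be the extension of $\mu$ with lexicographic rank $i$. Otherwise, let it be empty. Any $k$ of these proposals are independent and have the distribution used above.

Call a seed \emph{good} if no message is crowded, $\Local$ never aborts, and every connected component of the neighbor graph on the unresolved messages has fewer than $n$ vertices.

\begin{lemma}[Good Seeds]\label{lem:good}
A random seed is good with probability at least $1-2^{-n}$.
\end{lemma}

\begin{proof}
If the seed is not good, one of the following occurs.
\begin{enumerate}[label=\arabic*)]
\item Some message $\mu$ is crowded.
\item Some call $\Local(\mu)$ aborts.
\item For some connected set $U$ of $n$ messages, no member is crowded, and $\Local$ reports every member as unresolved.
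\end{enumerate}
For fixed $\mu$ or $U$, each event is decided by adaptively reading at most $k$ proposals. Every computation path thus prescribes the values of at most $k$ proposals. So the event has the same probability as under full independence, and Lemmas~\ref{lem:crowd}--\ref{lem:local} apply.

In a graph of maximum degree at most $M^2$, each vertex lies in at most $(\mathrm eM^2)^n$ connected sets of size $n$. The total probability is therefore at most
\[
n!\bigl(2^{-\Omega_t(n^2)}+T2^{-n^2}\bigr)+n!\,(\mathrm eM^2)^n(M^{-2}n^{-3})^n
\le2^{-\Omega_t(n^2)}+(\mathrm e/n^2)^n\le2^{-n}.\qedhere
\]
\end{proof}

\begin{construction}[Seeded Encoder]\label{con:enc}
On input $\mu$, proceed as follows.
\begin{enumerate}[label=\arabic*)]
\item Run $\Local(\mu)$. If $\mu$ accepts a word, output that word.
\item Otherwise, find the component $U$ of $\mu$ among the unresolved messages by breadth-first search. Run $\Local$ on every member of $U$ and on all of its neighbors.
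\item Go through $U$ in lexicographic order. Give each member its first extension that conflicts with no accepted word and with no word given to an earlier member. Output the word given to $\mu$.
\end{enumerate}
\end{construction}

\begin{construction}[Decoder]\label{con:dec}
Delete further entries from the received word, if necessary, until it has length $N-t$. List its parents $c\in\Sn_N$. For each one, remove the markers to obtain a message $\mu$, and output $\mu$ if $\Enc(\mu)=c$.
\end{construction}

\begin{theorem}[Codes With $2t$ and $3t$ Markers]\label{thm:main}
Fix $t\ge2$, and let $r=2t$ for SIDs and $r=3t$ for PIDs. For all sufficiently large $n$, a uniformly random seed of $n^{O(t)}$ bits has the following property with probability at least $1-2^{-n}$. Construction~\ref{con:enc} is a full-systematic encoder from $\Sn_n$ to $\Sn_{n+r}$ that corrects $t$ deletions, and Construction~\ref{con:dec} decodes it. Both are deterministic given the seed and take $n^{O(t)}$ time on every message and every deletion pattern. The redundancy is $2t\log n+O_t(1)$ for SIDs and $3t\log n+O_t(1)$ for PIDs.
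\end{theorem}

\begin{proof}
By Lemma~\ref{lem:good}, it suffices to consider a good seed. We first check that Step~3 always finds a word. The accepted words exclude at most $M/2+M/10$ extensions of a member of $U$, by Lemma~\ref{lem:conflicts}(d) and the absence of crowding. Fewer than $n$ words have been given to earlier members. They exclude at most $Kn^{t+1}=o(M)$ further extensions, by Lemma~\ref{lem:conflicts}(b). Hence some extension remains.

The assignment in Step~3 depends only on $U$, and not on which member was the input. Accepted words do not conflict with each other. A word from Step~3 conflicts with no accepted word and with no other word of its component. Unresolved messages in different components are not neighbors, so their words cannot conflict either. Thus no two codewords conflict, and the code corrects $t$ deletions. In particular, the transmitted word is the only codeword in the decoder's list.

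The encoder calls $\Local$ at most $n(M^2+1)$ times, and each proposal costs one evaluation of $f$. The decoder calls the encoder $n^{O(t)}$ times. This gives the running times.
\end{proof}

\section{Deterministic Systematic Codes}\label{sec:det}

The outer code of~\cite{wu} spends $t$ markers on protecting a syndrome. We avoid this cost by observing that each deleted marker leaves one fewer deletion in the message. It is enough that the surviving part of the syndrome corrects the remaining deletions.

\subsection{Markers as an Erasure Channel}

Fix $r>t$, and put
\[
b=\left\lfloor\frac{n}{(t+1)(2t+1)r}\right\rfloor,\qquad h=\lfloor\log b\rfloor=\log n-O_{r,t}(1).
\]
The choice of a free zone in the next proof is similar to the choice of an absent label in~\cite{gz}.

\begin{lemma}[Marker Storage]\label{lem:storage}
Every $\mu\in\Sn_n$ and every list $u_1,\ldots,u_r$ of $h$-bit blocks can be mapped to an extension of $\mu$ with the following property. From any descendant after $d\le t$ SIDs or PIDs, one can determine the set of deleted markers, the blocks of all other markers, and a descendant of $\mu$ after $d-e$ deletions, where $e$ is the number of deleted markers. Both directions take near-linear time.
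\end{lemma}

\begin{proof}
Let $H=(t+1)rb$, and define the zones $R_g=\{gH+1,\ldots,(g+1)H\}$ for $0\le g\le2t$. The symbol $\mu_i$, if it survives, ends up at a position in $[i-t,i+r]$. This interval meets at most two zones. Let $R_g$ be the first zone that meets none of the intervals belonging to the $t$ largest message symbols. View $u_j$ as an integer in $[0,b-1]$, and place marker $n+j$ at position
\[
p_j=gH+(t+1)\bigl((j-1)b+u_j+1\bigr).
\]
If it survives, its new position lies in $[p_j-t,p_j]\subseteq R_g$. These intervals are disjoint for distinct triples $(g,j,u_j)$, so the new position determines the triple.

It remains to recognize the markers. Since $r>t$, the largest received entry is a marker, and it reveals $g$. The $r$ largest entries are the $r-e$ surviving markers and the $e$ largest surviving message symbols. As only $d-e\le t-e$ message symbols were deleted, the latter are among the $t$ largest message symbols. They therefore lie outside $R_g$. So the markers are exactly those of the $r$ largest entries that lie in $R_g$. Removing them leaves the required descendant of $\mu$.
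\end{proof}

\subsection{Symbol-Invariant Deletions}

We use the successor map of Wang \emph{et al.}~\cite{wang}, as does~\cite{wu}. We replace the power-sum checks by Cauchy checks, because any subset of these can be used for decoding.

Put $\mu_0=\mu_{n+1}=0$, and define $s_\mu(\mu_i)=\mu_{i+1}$ for $0\le i\le n$. Let $p$ be the least prime above $n+3t$, and set
\[
S_i(\mu)=\sum_{x=0}^n\frac{s_\mu(x)}{n+i-x}\in\F_p,\qquad i\in[3t-1].
\]

\begin{construction}[Deterministic SID Encoder]\label{con:sid}
Write each $S_i(\mu)$ with $\lceil\log p\rceil$ bits, and concatenate the results. Pad this string to length $3th$, cut it into $3t$ blocks, and store the blocks by Lemma~\ref{lem:storage}.
\end{construction}

\begin{theorem}[Deterministic SID Code]\label{thm:sid}
For fixed $t\ge1$ and all sufficiently large $n$, Construction~\ref{con:sid} corrects $t$ SIDs with $3t$ markers. Construction, encoding, and decoding take $n(\log n)^{O(1)}$ time.
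\end{theorem}

\begin{proof}
The string has $(3t-1)\log n+O_t(1)$ bits, so it fits. Suppose that $e$ markers and $\delta\le t-e$ message symbols are deleted. Since $h\le\lceil\log p\rceil$, each block meets at most two checks. We also know $\sum_xs_\mu(x)=n(n+1)/2$. Counting this equation, we have $\rho\ge3t-2e\ge3\delta$ linear checks on the vector $s_\mu$.

As functions of $x$, the rows of these checks are $1$ and $1/(n+i-x)$ for $\rho-1$ values of $i$. They span the functions $g(x)/\prod_i(n+i-x)$ with $\deg g<\rho$. Thus they define a generalized Reed--Solomon code of minimum distance $\rho+1$.

The received message symbols have their own successor map. It is undefined at the $\delta$ deleted symbols, which are known. Elsewhere, it differs from $s_\mu$ only at symbols whose successor was deleted. So we know $s_\mu$ up to $\delta$ erasures and at most $\delta$ errors. Since $3\delta\le\rho$, standard syndrome decoding~\cite[Ch.~6]{roth} recovers $s_\mu$ with $O_t(n)$ field operations. Following successors from $0$ gives $\mu$.
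\end{proof}

\subsection{Permutation-Invariant Deletions}

For $\pi\in\Sn_m$, let $V(\pi)$ be the sum, modulo $m$, of the indices $i$ with $\pi_i<\pi_{i+1}$. Gabrys \emph{et al.}~\cite{gabrys} proved that the messages with a given value of $v(\mu)=(V(\mu),V(\mu^{-1}))$ form a code correcting one PID. As in~\cite{wu}, we combine $v$ with the polynomial coloring of Linial~\cite{linial}; see also~\cite{li}. The new feature is that the color tolerates lost blocks.

Let $t\ge2$ and $r=6t-1$. Let $G_j$ join two distinct messages if they have a common descendant after $j$ PIDs. Its degree is at most $n^{3j}$, and $G_j\subseteq G_t$ for $j\le t$. A message has at most $n^{3t-2}$ neighbors in $G_t$ with the same value of $v$. Indeed, there are at most $n^t$ choices for the descendant and at most $n^{2t-2}$ for a parent of it in $\Sn_{n-1}$, after which $v$ determines the neighbor.

We first color $G_t$. Let $q_0$ be the least prime above $n^{3t+1}$, and put $g_\mu(X)=\sum_i\mu_iX^{i-1}$. Let $x$ be the first element of $\F_{q_0}$ with $g_\mu(x)\ne g_\nu(x)$ for all neighbors $\nu$ of $\mu$. It exists because fewer than $n^{3t+1}$ elements are excluded. The pair $(x,g_\mu(x))$ is a proper coloring with at most $4n^{6t+2}$ colors.

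Let $q$ be the least prime above $5t(8r)^tn^{3t-2}$. Since $q^4\ge4n^{6t+2}$, the color of $\mu$ can be written with four digits $\phi_1,\ldots,\phi_4\in\F_q$. Define
\[
Q_\mu(X)=X^6+\phi_4X^4+\phi_3X^3+\phi_2X^2+\phi_1X.
\]

\begin{lemma}[Separation Under Shifts]\label{lem:shift}
If $\mu$ and $\nu$ are adjacent in $G_t$ and $\xi,\eta\in\F_q$, then at most five elements $\alpha\in\F_q$ satisfy
\begin{equation}\label{eq:shift}
Q_\mu(\alpha)+\eta=Q_\nu(\alpha+\xi).
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $Q_\nu(X+\xi)-Q_\mu(X)-\eta$ has degree at most five. If $\xi\ne0$, its coefficient of $X^5$ is $6\xi\ne0$. If $\xi=0$, it is nonzero because the two colors differ.
\end{proof}

We will store a triple $(v,\alpha,w)\in\mathbb Z_n^2\times\F_q\times\F_q$ in binary, as three fields of fixed length. It takes $(6t-2)\log n+O_t(1)$ bits and so fits into $r$ blocks. Let $D_e$ be the set of differences $(\alpha'-\alpha,w'-w)$ between two triples whose strings differ in at most $e$ blocks.

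For $e\ge1$, fix a set of $e$ blocks. The field boundaries cut them into at most $3e$ pieces, and the difference of two pieces of $i$ bits takes fewer than $2^{i+1}$ values. These blocks therefore contribute at most $2^{eh+3e}\le(8n)^e$ differences. Summing over the sets of blocks gives $|D_e|\le(8rn)^e$.

\begin{construction}[Deterministic PID Encoder]\label{con:pid}
Let $\alpha_\mu$ be the first $\alpha\in\F_q$ for which~\eqref{eq:shift} fails in all of the following cases.
\begin{enumerate}[label=\arabic*)]
\item $\nu$ is adjacent to $\mu$ in $G_t$, $v(\nu)=v(\mu)$, and $(\xi,\eta)=(0,0)$.
\item For some $1\le e<t$, $\nu$ is adjacent to $\mu$ in $G_{t-e}$ and $(\xi,\eta)\in D_e$.
\end{enumerate}
Store $(v(\mu),\alpha_\mu,Q_\mu(\alpha_\mu))$ by Lemma~\ref{lem:storage}.
\end{construction}

\begin{theorem}[Deterministic PID Code]\label{thm:pid}
For fixed $t\ge2$ and all sufficiently large $n$, Construction~\ref{con:pid} corrects $t$ PIDs with $6t-1$ markers. Construction, encoding, and decoding take $n^{O(t)}$ time.
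\end{theorem}

\begin{proof}
By Lemma~\ref{lem:shift}, the number of excluded values of $\alpha$ is at most
\[
5\Bigl(n^{3t-2}+\sum_{e=1}^{t-1}n^{3(t-e)}(8rn)^e\Bigr)\le5t(8r)^tn^{3t-2}<q.
\]
So $\alpha_\mu$ exists.

Suppose that the codewords of $\mu\ne\nu$ have a common descendant after $t$ deletions. By Lemma~\ref{lem:storage}, they lose the same $e$ markers, their other blocks agree, and the messages have a common descendant after $t-e$ deletions. Thus $e<t$, and $\mu$ and $\nu$ are adjacent in $G_{t-e}$. Equation~\eqref{eq:shift} holds at $\alpha=\alpha_\mu$ with
\[
(\xi,\eta)=\bigl(\alpha_\nu-\alpha_\mu,\ Q_\nu(\alpha_\nu)-Q_\mu(\alpha_\mu)\bigr).
\]
If $e=0$, the stored triples are equal, which is the first excluded case. If $e\ge1$, then $(\xi,\eta)\in D_e$, which is the second. Both contradict the choice of $\alpha_\mu$.

The encoder examines only messages within distance two of $\mu$ in $G_t$, and Construction~\ref{con:dec} serves as the decoder.
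\end{proof}

\begin{corollary}[One Deletion]\label{cor:one}
For all sufficiently large $n$, there are deterministic polynomial-time full-systematic codes that correct one SID with one marker and one PID with three markers.
\end{corollary}

\begin{proof}
Levenshtein~\cite{lev} proved that every sequence of $n$ distinct symbols from $[n+1]$ is a subsequence of exactly one $c\in\Sn_{n+1}$ with $V(c)=0$. This code corrects one SID and contains exactly one extension of each $\mu\in\Sn_n$. For PIDs, store $v(\mu)$ in three markers by Lemma~\ref{lem:storage}. If a marker is deleted, the message is intact. Otherwise, $v(\mu)$ is known and corrects the deletion.
\end{proof}

\section{Extension to Multipermutations}\label{sec:multi}

Let the messages be the words of length $n$ with a prescribed number of copies of each symbol. As in~\cite{wu}, the markers are $r$ distinct symbols larger than all message symbols. A PID relabels the surviving symbols in increasing order and preserves ties.

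\begin{corollary}[Multipermutation Codes]\label{cor:multi}
Fix $t\ge2$. For all sufficiently large $n$ and every composition of length $n$, Theorem~\ref{thm:main} holds for multipermutations, with $2t$ markers for SIDs and $3t$ markers for PIDs.
\end{corollary}

\begin{proof}
For SIDs, the deleted multiset is determined by the descendant, so the count in Lemma~\ref{lem:parents} remains an upper bound. There are at most $n!$ messages, each with $M$ extensions. Section~\ref{sec:seeded} makes no other use of the distinctness of message symbols, so its proofs apply unchanged.

For PIDs, let $\Lift(x)\in\Sn_n$ replace the entries of $x$ by their ranks, with ties broken from left to right. This map is injective on each composition. It sends a PID descendant of a word to a PID descendant of the lifted word~\cite[Sec.~V-A]{wu}. Insert markers into $x$ at the positions that they occupy in $\Enc(\Lift(x))$. The resulting word lifts to $\Enc(\Lift(x))$. We can therefore lift the received word, decode it, and invert the lift.
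\end{proof}

\section{Redundancy Comparisons}\label{sec:compare}

Table~\ref{tab} collects the marker counts. Each count is also the coefficient of $\log n$ in the redundancy. For $t=2$, the seeded codes reduce the number of markers from $8$ to $4$ for SIDs and from $13$ to $6$ for PIDs. The deterministic codes use $6$ and $11$ markers.

\begin{table}[ht]
\centering
\caption{Number of Markers in Full-Systematic Permutation Codes}\label{tab}
\begin{tabular}{llcccc}
\toprule
Model & Deletions & Wu \emph{et al.}~\cite{wu} & Deterministic & Seeded & Lower bound\\
\midrule
SID & $t=1$ & $3$ & $1$ & -- & $1$\\
SID & $t\ge2$ & $4t$ & $3t$ & $2t$ & $t$\\
PID & $t=1$ & $4$ & $3$ & -- & $2$\\
PID & $t\ge2$ & $7t-1$ & $6t-1$ & $3t$ & $2t$\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:end}

Full-systematic permutation codes with polynomial-time encoding and decoding attain the leading GV redundancy for both SIDs and PIDs. Two questions remain. The first is whether the seed in Theorem~\ref{thm:main} can be chosen deterministically in polynomial time. The second is the optimal number of markers, which for $t\ge2$ lies in $[t,2t]$ for SIDs and in $[2t,3t]$ for PIDs. Saving even one more marker would improve the known existential bounds for unrestricted permutation codes by a factor of order $n/\log n$.

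\appendices
\section{Proof of Theorem~\ref{thm:lower}}

For SIDs, deleting the symbols $1,\ldots,t$ must be injective on the code. Hence $n!\le(n+r-t)!$, and $r\ge t$.

For PIDs, choose $i_1<\cdots<i_t\le\lfloor n/2\rfloor<j_1<\cdots<j_t\le n$. Starting from the identity in $\Sn_n$, move each symbol $i_s$ to the place immediately after $j_s$. The descending adjacent pairs of the resulting message are exactly the pairs $(j_s,i_s)$. We thus obtain at least $\binom{\lfloor n/2\rfloor}t^2=\Omega_t(n^{2t})$ distinct messages.

Delete the $t$ moved symbols from the codeword of such a message. The resulting PID descendant is an extension of the identity in $\Sn_{n-t}$ by $r$ markers. There are at most $(n+r)^r$ such extensions, and distinct messages must give distinct descendants. Hence $(n+r)^r=\Omega_t(n^{2t})$, which forces $r\ge2t$ for all sufficiently large $n$.\qed

\end{document}
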